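\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\theenumi}{\Roman{enumi}}
\renewcommand{\labelenumi}{{\rm\bf\theenumi.}}

\newcommand{\Ri}{{\bf R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\hb}{\overline h}
\newcommand{\eps}{\varepsilon}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\proof}{\noindent{\bf Proof}\hspace{7pt}}
\newcommand{\eop}{\hfill$\Box$\bigskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of the capacity criterion}\\[3mm]
{\Large\bf for Markov uniqueness}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider $H=-\sum_{i,j}\partial_i\,c_{ij}\,\partial_j$ on $C_c^\infty(\Omega)$, where
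$\Omega\subseteq\Ri^d$ is open, $c_{ij}\in W^{1,\infty}(\Omega)$ and the real symmetric matrix
$(c_{ij})$ is positive-definite at each point of $\Omega$.
Robinson and Sikora proved that $H$ has exactly one submarkovian extension if and only if
$\partial\Omega$ has capacity zero.
We give a short self-contained proof, which uses neither elliptic regularity theory nor the
existence of a smallest submarkovian extension.
Both conditions are shown to hold precisely when the single function $(1+|x|^2)^{-d}$ lies in the
form domain of the Friedrichs extension.
The same test gives their equivalence with conservation and with $L_1$-uniqueness.
\end{abstract}

\noindent AMS Subject Classification: 47B25, 47D07, 35J70.

\section{Introduction}\label{S1}

A diffusion operator given on the test functions of an open set usually has many self-adjoint
extensions generating submarkovian semigroups, corresponding to different boundary conditions.
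It is called Markov unique when there is only one \cite{Ebe}.
For divergence-form operators with Lipschitz coefficients, Robinson and Sikora \cite{RS1} showed
that this happens exactly when the boundary has capacity zero, Theorem~\ref{t1}, and exactly when
probability is conserved, Theorem~\ref{t2}.
The purpose of this note is to derive both theorems from one elementary inequality.

Let $\Omega$ be an arbitrary open subset of $\Ri^d$.
Throughout, $c_{ij}=c_{ji}\in W^{1,\infty}(\Omega)$ are real and the matrix $C=(c_{ij})$ satisfies
$C(x)>0$ for every $x\in\Omega$.
By continuity $C$ is uniformly positive on compact subsets, but it may degenerate at $\partial\Omega$.
Set
\[
H\varphi=-\divv(C\nabla\varphi)\;,\qquad D(H)=C_c^\infty(\Omega)\;.
\]
We work with real functions, and write $(\varphi,\psi)=\int\varphi\,\psi$ with integration over $\Omega$.
A positive self-adjoint operator $K$ on $L_2(\Omega)$ is submarkovian if $0\leq\varphi\leq1$ implies
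$0\leq e^{-tK}\varphi\leq1$ for all $t>0$.

Write $\Gamma(\varphi,\psi)=\nabla\varphi\cdot C\nabla\psi$ and $\Gamma(\varphi)=\Gamma(\varphi,\varphi)$.
Define the form $l$ by
\[
l(\varphi)=\int\Gamma(\varphi)\;,\qquad
D(l)=\{\varphi\in W^{1,2}_{\rm loc}(\Omega):\varphi^2+\Gamma(\varphi)\in L_1(\Omega)\}\;,
\]
with graph norm $\|\varphi\|_{D(l)}=(l(\varphi)+\|\varphi\|_2^2)^{1/2}$.
Let $\hb$ be the restriction of $l$ to the graph norm closure of $C_c^\infty(\Omega)$.
Both forms are closed (see Lemma~\ref{l1}).
The operator of $\hb$ is the Friedrichs extension $H^F$, and the operator of $l$ is denoted by $L$.
As in \cite{RS1}, the capacity of the boundary is
\[
\capp_\Omega(\partial\Omega)=\inf\|\psi\|_{D(l)}^2\;,
\]
where $\psi$ ranges over the elements of $D(l)$ which equal $1$ almost everywhere on $U\cap\Omega$
for some open set $U\supseteq\partial\Omega$.

The main result is Theorem~1.2 of \cite{RS1}.

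\begin{thm}\label{t1}
The following conditions are equivalent:
\begin{enumerate}
\item $H$ is Markov unique,
\item $\capp_\Omega(\partial\Omega)=0$.
\end{enumerate}
\end{thm}

The proof in \cite{RS1} has three stages.
The first is the regularity theorem $D(H^*)\subseteq W^{2,2}_{\rm loc}(\Omega)$.
The second uses it, with truncated Dirichlet forms, to show that $L$ is the smallest submarkovian
extension (compare \cite{FOT}, Section~3.3, and \cite{Ebe}, Chapter~3).
The third shows that zero capacity allows every element of $D(l)$ to be approximated by test functions.
The later treatments \cite{RS2} and \cite{Rob} streamline the second stage and admit unbounded
coefficients, but keep this scheme, and \cite{LR} notes that the third stage needs no smoothness.
Related results for smooth weighted manifolds are in \cite{GM}.

Here the first stage is replaced by one mollification, the second is omitted, and the third is
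carried out for just one function, $\rho(x)=(1+|x|^2)^{-d}$.
The difference of the resolvents of two submarkovian extensions produces bounded distributional
solutions of $(\lambda I+H)w=0$.
These satisfy a Caccioppoli inequality in which any element of $D(\hb)$ can serve as the cutoff.
Zero capacity means exactly that $\rho\in D(\hb)$, and the cutoff $\rho$ forces $w=0$.

The argument also yields Theorem~1.3 of \cite{RS1}.
The semigroup $S^F_t=e^{-tH^F}$ is called conservative if its extension to $L_\infty(\Omega)$ fixes
$\one_\Omega$.
The operator $H$ is $L_1$-unique if exactly one of its extensions on $L_1(\Omega)$ generates a
strongly continuous semigroup.

\begin{thm}\label{t2}
The following conditions are equivalent:
\begin{enumerate}
\item $H$ is Markov unique,
\item $S^F_t$ is conservative,
\item $H$ is $L_1$-unique.
\end{enumerate}
\end{thm}

The equivalence II$\Leftrightarrow$III goes back to Davies \cite{Dav1}, Theorem~2.2, and
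III$\Rightarrow$I is Lemma~1.6 of \cite{Ebe}.
The remaining implication is proved in \cite{RS1} and \cite{RS2} by approximating the operator and
using off-diagonal semigroup bounds, and in \cite{Rob} by parabolic regularity and Grigor'yan's
uniqueness method.
None of these results is needed below.

The individual tools are not new.
The inequality of Section~\ref{S2} is of classical type.
For elements of $D(H^*)$ it is Lemma~6.2 of \cite{RS1}, where it is deduced from elliptic regularity
and applied to sufficient conditions for $L_p$-uniqueness.
Our proof of it uses the commutator argument of Friedrichs \cite{Fri}, familiar from \cite{DL}.
The closest precedent for the way we apply it is the work of Nenciu and Nenciu \cite{NN}, Section~3.
For smooth coefficients they insert Agmon-type weights in the same inequality to exclude bounded
solutions, and so obtain sufficient conditions for conservation.
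Finally, the condition $\rho\in D(\hb)$ is a weighted version of the condition $\one_\Omega\in D(\hb)$,
which is familiar when $|\Omega|<\infty$ (compare \cite{Ebe}, Corollary~3.4, and the cutoff criteria
of \cite{Rob}).
Our contribution is the observation that this one condition connects all the others directly.

Section~\ref{S2} contains the inequality.
Theorems~\ref{t1} and~\ref{t2} are proved in Sections~\ref{S3} and~\ref{S4}, and Section~\ref{S5}
comments on the hypotheses.

\section{Bounded solutions}\label{S2}

This section contains the only estimate on solutions that we require.
We use the identity
\begin{equation}
\Gamma(\eta u)=\Gamma(u,\eta^2u)+u^2\,\Gamma(\eta)\;,
\label{e1}
\end{equation}
which follows from the product rule for $\eta\in C^\infty(\Omega)$ and $u\in W^{1,2}_{\rm loc}(\Omega)$.

\begin{prop}\label{p1}
Let $\lambda>0$ and suppose that $w\in L_\infty(\Omega)$ satisfies
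\begin{equation}
(w,(\lambda I+H)\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega)\;.
\label{e2}
\end{equation}
Then
\begin{equation}
\lambda\int\eta^2\,w^2\leq\int\Gamma(\eta)\,w^2\qquad\text{for all }\eta\in D(\hb)\;.
\label{e3}
\end{equation}
\end{prop}
\proof
Since $w$ is bounded, both sides of (\ref{e3}) are continuous in $\eta$ for the graph norm.
So we may assume $\eta\in C_c^\infty(\Omega)$.
Choose a bounded open set $V\supset\supp\eta$ with $\overline V\subset\Omega$, and $\mu>0$ with
$C\geq\mu I$ on $V$.
Let $j_\eps(x)=\eps^{-d}j(x/\eps)$ be a standard mollifier supported in $\{|x|\leq\eps\}$.
For small $\eps$ and $x\in V$ set
\[
w_\eps(x)=\int w(y)\,j_\eps(x-y)\,dy\;,\qquad
g_\eps(x)=-\int w(y)\,\divv_y\big(j_\eps(x-y)\,C(y)\big)\,dy\;,
\]
where the divergence of a matrix is taken row by row.
Both are smooth on $V$, and $g_\eps$ is the mollification of the distribution $C\nabla w$.
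Since $\nabla_xj_\eps(x-y)=-\nabla_yj_\eps(x-y)$, equation (\ref{e2}) with
$\varphi=j_\eps(x-\cdot\,)$ gives
\begin{equation}
\divv g_\eps(x)=-(w,H\varphi)=\lambda\,w_\eps(x)\;.
\label{e4}
\end{equation}

Next, the error $r_\eps=C\nabla w_\eps-g_\eps$ can be written as
\[
r_\eps(x)=\int\big(w(y)-w(x)\big)\,\divv_y\Big(j_\eps(x-y)\,\big(C(y)-C(x)\big)\Big)\,dy\;.
\]
Subtracting the constant $w(x)$ is permitted because the divergence of a compactly supported
Lipschitz function has integral zero.
Now $C(y)-C(x)=O(\eps)$ on the support of the integrand, so the divergence is $O(\eps^{-d})$.
Hence
\[
|r_\eps(x)|\leq a\,\eps^{-d}\int_{|y-x|\leq\eps}|w(y)-w(x)|\,dy
\]
with $a$ independent of $x\in V$ and $\eps$.
The right side is uniformly bounded and tends to zero at every Lebesgue point of $w$.
Therefore $r_\eps\to0$ in $L_2(V)$.

Finally put $v_\eps=\eta\,w_\eps\in C_c^\infty(V)$.
Multiply (\ref{e4}) by $\eta^2w_\eps=\eta\,v_\eps$, integrate by parts and use (\ref{e1}).
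This gives
\[
\lambda\,\|v_\eps\|_2^2+l(v_\eps)
=\int\Gamma(\eta)\,w_\eps^2+\int\eta\,r_\eps\cdot\nabla v_\eps+\int v_\eps\,r_\eps\cdot\nabla\eta\;.
\]
The middle term on the right is at most $l(v_\eps)+(4\mu)^{-1}\|\eta\,r_\eps\|_2^2$, so $l(v_\eps)$
cancels.
As $\eps\to0$ the remaining terms containing $r_\eps$ tend to zero and $w_\eps\to w$ in $L_2(V)$.
The limit is (\ref{e3}).
\eop

Now fix, for the rest of the paper,
\[
\rho(x)=(1+|x|^2)^{-d}\;.
\]
This function is smooth and square integrable, tends to zero at infinity, and satisfies $0<\rho\leq1$
and $|\nabla\rho|\leq d\,\rho$.
Since $C$ is bounded there is a $b>0$ such that
\begin{equation}
\Gamma(\rho)\leq b\,\rho^2\;.
\label{e5}
\end{equation}
In particular $\rho\in D(l)$.
From now on $\lambda=b+1$.

\begin{cor}\label{c1}
If $\rho\in D(\hb)$ then the only solution $w\in L_\infty(\Omega)$ of $(\ref{e2})$ is $w=0$.
\end{cor}
\proof
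By (\ref{e3}) and (\ref{e5}) one has $(b+1)\int\rho^2w^2\leq b\int\rho^2w^2<\infty$.
\eop

\section{Markov uniqueness}\label{S3}

The proof of Theorem~\ref{t1} needs some standard properties of the two forms, which we prove for
completeness.
We use the Beurling--Deny criterion (\cite{FOT}, Theorem~1.4.1): the operator of a densely defined
closed positive form is submarkovian if and only if $\varphi\mapsto(0\vee\varphi)\wedge1$ preserves
the form domain and does not increase the form.
Recall also that, by the chain rule in $W^{1,2}_{\rm loc}(\Omega)$, replacing $\varphi$ by $|\varphi|$,
$\varphi_+$ or $(0\vee\varphi)\wedge1$ does not increase $\Gamma(\varphi)$.

\begin{lemma}\label{l1}
The form $l$ is closed and has the following properties.
\begin{enumerate}
\item Each $\varphi\in D(l)$ vanishing outside a compact subset of $\Omega$ is in $D(\hb)$.
\item If $\varphi_n\in D(\hb)$, $\|\varphi_n-\varphi\|_2\to0$ and $\sup_nl(\varphi_n)<\infty$ then
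$\varphi\in D(\hb)$.
\item $L$ and $H^F$ are submarkovian extensions of $H$.
\end{enumerate}
\end{lemma}
\proof
A graph norm Cauchy sequence $\varphi_n$ converges to some $\varphi$ in $L_2(\Omega)$ and, by local
ellipticity, in $W^{1,2}_{\rm loc}(\Omega)$.
The $L_2$-limit of $C^{1/2}\nabla\varphi_n$ must then be $C^{1/2}\nabla\varphi$.
So $l$ is closed, and hence so is $\hb$.

Statement~I follows by mollification.
In Statement~II a subsequence converges weakly in the Hilbert space $D(\hb)$, and its limit can only
be $\varphi$.

Both operators in Statement~III extend $H$ because $l(\psi,\varphi)=(\psi,H\varphi)$ for all
$\psi\in D(l)$ and $\varphi\in C_c^\infty(\Omega)$.
The Beurling--Deny criterion holds for $l$ by the chain rule.
To verify it for $\hb$, approximate $\varphi\in D(\hb)$ in graph norm by
$\varphi_n\in C_c^\infty(\Omega)$ and apply Statements~I and~II to $(0\vee\varphi_n)\wedge1$.
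\eop

The next proposition expresses the capacity condition in terms of $\rho$.

\begin{prop}\label{p2}
The following conditions are equivalent:
\begin{enumerate}
\item $\capp_\Omega(\partial\Omega)=0$,
\item $\rho\in D(\hb)$.
\end{enumerate}
\end{prop}
\proof
I$\Rightarrow$II\quad
Choose $\psi_n\in D(l)$ and open sets $U_n\supseteq\partial\Omega$ with $\|\psi_n\|_{D(l)}\to0$ and
$\psi_n=1$ on $U_n\cap\Omega$.
Set
\[
\eta_n=(\rho-|\psi_n|-n^{-1})_+\;.
\]
Then $l(\eta_n)\leq2\,l(\rho)+2\,l(\psi_n)$, and $\eta_n$ vanishes outside
$(\overline\Omega\setminus U_n)\cap\{\rho\geq n^{-1}\}$, which is a compact subset of $\Omega$.
Thus $\eta_n\in D(\hb)$ by Lemma~\ref{l1}.I.
Moreover $0\leq\rho-\eta_n\leq|\psi_n|+(\rho\wedge n^{-1})$, so $\eta_n\to\rho$ in $L_2(\Omega)$.
Hence $\rho\in D(\hb)$ by Lemma~\ref{l1}.II.

\smallskip

\noindent II$\Rightarrow$I\quad
Given $\delta>0$, choose $\varphi_n\in C_c^\infty(\Omega)$ with
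$\|\rho-\varphi_n\|_{D(l)}\leq2^{-n}\delta$ and set
\[
\psi=1\wedge\sum_{n\geq1}|\rho-\varphi_n|\;.
\]
The series converges in $D(l)$, so $\psi\in D(l)$ and $\|\psi\|_{D(l)}\leq\delta$.
For $z\in\partial\Omega$ choose $N$ with $N\rho(z)>1$.
On a small open ball centred at $z$ one has $N\rho>1$ and $\varphi_1=\dots=\varphi_N=0$.
Therefore $\psi=1$ on the part of this ball in $\Omega$.
The union of these balls is an open set containing $\partial\Omega$, whence
$\capp_\Omega(\partial\Omega)\leq\delta^2$.
\eop

\noindent{\bf Proof of Theorem~\ref{t1}}\quad
By Proposition~\ref{p2} we may replace Condition~II by $\rho\in D(\hb)$.

\smallskip

\noindent I$\Rightarrow$II\quad
Markov uniqueness and Lemma~\ref{l1}.III give $L=H^F$.
Hence $\rho\in D(l)=D(\hb)$.

\smallskip

\noindent II$\Rightarrow$I\quad
Let $K$ be a submarkovian extension of $H$ and $f\in L_2(\Omega)\cap L_\infty(\Omega)$.
Then $u=(\lambda I+K)^{-1}f=\int_0^\infty e^{-\lambda t}e^{-tK}f\,dt$ is bounded, and
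\[
(u,(\lambda I+H)\varphi)=(u,(\lambda I+K)\varphi)=(f,\varphi)
\]
for all $\varphi\in C_c^\infty(\Omega)$.
The same holds with $H^F$ in place of $K$.
Thus $w=(\lambda I+K)^{-1}f-(\lambda I+H^F)^{-1}f$ is a bounded solution of (\ref{e2}), and $w=0$ by
Corollary~\ref{c1}.
The two resolvents agree on a dense subspace, so $K=H^F$.
\eop

\section{Conservation criteria}\label{S4}

We have shown that $H$ is Markov unique if and only if $\rho\in D(\hb)$, and we now deduce
Theorem~\ref{t2}.

A self-adjoint submarkovian semigroup $S_t$ extends from $L_1(\Omega)\cap L_2(\Omega)$ to a strongly
continuous contraction semigroup on $L_1(\Omega)$, and acts on $L_\infty(\Omega)$ by duality
(\cite{Dav2}, Theorem~1.4.1).
So it is conservative if and only if $\int S_t\varphi=\int\varphi$ for all $\varphi\in L_1(\Omega)$.
If its $L_2$-generator extends $H$ then so does its $L_1$-generator.
Indeed, for $\varphi\in C_c^\infty(\Omega)$ one has $H\varphi\in L_1(\Omega)\cap L_2(\Omega)$, so the
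identity $\varphi-S_t\varphi=\int_0^tS_sH\varphi\,ds$ holds in both spaces.

\medskip

\noindent{\bf Proof of Theorem~\ref{t2}}\quad
I$\Rightarrow$II and I$\Rightarrow$III\quad
Write $S^F_t=e^{-tA}$ on $L_1(\Omega)$.
By Corollary~\ref{c1} and the Hahn--Banach theorem, $(\lambda I+H)C_c^\infty(\Omega)$ is dense in
$L_1(\Omega)$.
Since $\lambda I+A$ has a bounded inverse, $A$ is the $L_1$-closure of $H$.

Consequently the identity $\int H\varphi=0$ for test functions extends to $\int A\varphi=0$ for all
$\varphi\in D(A)$.
Thus $\int S^F_t\varphi$ is independent of $t$ for $\varphi\in D(A)$, and by density for all
$\varphi\in L_1(\Omega)$.
This is Condition~II.

Any generator $B$ on $L_1(\Omega)$ which extends $H$ is closed and so extends $A$.
For large $\kappa$ the operator $\kappa I+A$ is surjective and $\kappa I+B$ is injective.
Hence $B=A$, which is Condition~III.

\smallskip

\noindent III$\Rightarrow$I\quad
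The semigroups of any two submarkovian extensions coincide on $L_1(\Omega)$, and therefore on
$L_2(\Omega)$.

\smallskip

\noindent II$\Rightarrow$I\quad
Let $R=\lambda\,(\lambda I+H^F)^{-1}$, let $f_n$ be the indicator function of
$\Omega\cap\{|x|<n\}$, and set $u_n=Rf_n\in D(H^F)$.
Then $0\leq u_n\leq1$.
Conservation gives $\int R(\rho^2)=\int\rho^2$, and so
\[
\|\rho-\rho\,u_n\|_2^2\leq\int\rho^2\,(1-u_n)=\int\rho^2-(R(\rho^2),f_n)\longrightarrow0\;.
\]
Multiplication by $\rho$ preserves $C_c^\infty(\Omega)$ and, by (\ref{e5}), is bounded in the graph
norm.
Hence $\rho\,u_n$ and $\rho^2u_n$ belong to $D(\hb)$.
Since $H^Fu_n=\lambda\,(f_n-u_n)$, it follows from (\ref{e1}) that
\[
l(\rho\,u_n)=\lambda\,(f_n-u_n,\rho^2u_n)+\int u_n^2\,\Gamma(\rho)\leq(\lambda+b)\,\|\rho\|_2^2\;.
\]
Therefore $\rho\in D(\hb)$ by Lemma~\ref{l1}.II, and $H$ is Markov unique.
\eop

\section{Concluding remarks}\label{S5}

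\subsection{Unbounded coefficients}

Global information on $C$ was used only to obtain (\ref{e5}).
But $|\nabla\rho|^2\leq4d^2(1+|x|^2)^{-1}\rho^2$.
Hence the proofs of both theorems remain valid, with $b=4ad^2$, if
\[
c_{ij}\in W^{1,\infty}_{\rm loc}(\Omega)\qquad\text{and}\qquad0<C(x)\leq a\,(1+|x|^2)\,I
\]
for all $x\in\Omega$.
The longer arguments of \cite{RS2} and \cite{Rob} reach faster growth, for example
$|x|^2\log|x|$, which we do not recover.

\subsection{Unbounded boundaries}

The proofs in \cite{RS1} and \cite{RS2} that Markov uniqueness implies zero capacity start from an
element of $D(l)$ equal to $1$ near $\partial\Omega$.
When $\partial\Omega$ is unbounded the existence of such an element requires an argument.
The series in the proof of Proposition~\ref{p2} constructs one, so no finiteness assumption on the
capacity is involved.

\end{document}
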